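# Terminal speed and radiation of auto-traveling kinks in discrete $\phi^6$ models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider generic nearest-neighbor discretizations of the $\phi^6$ model, namely those for which an explicit linear functional $M$ of the nonlinearity is nonzero. We prove that, for every small lattice spacing $h$, such a model has an exact auto-traveling kink, which advances into one vacuum and leaves a periodic wave train in the other. With $\Lambda=\ln(1/h)$, its speed satisfies $1-v=h[\Lambda+4\ln\Lambda+O(1)]/(4\sqrt3\pi)$. It is therefore slower than the maximal group velocity $1-O(h)$, which had been proposed as the terminal speed. We determine the amplitude and wavenumber of the radiation to leading order. We also prove that these models have no static kink, smooth or not. For the example of Susanto and Karjanto, this last result holds at every spacing.

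## I. Introduction

Kinks of nonlinear Klein–Gordon equations describe dislocations, domain walls and fluxons, often in media that are lattices [1]. A continuum kink can rest anywhere or move at any subsonic speed. Discreteness usually removes both freedoms: a kink at rest is pinned, and a moving kink loses energy to phonons [2]. Exceptional discretizations restore the first freedom. They have been constructed for the sine-Gordon and $\phi^4$ equations [3–5] and for the $\phi^6$ equation [6,7].

Susanto and Karjanto [7] found that other discretizations of the $\phi^6$ model behave quite differently. For one example and small spacing $h$, they used a solvability condition to exclude static kinks that are smooth deformations of the continuum kink. Kinks with structure on the lattice scale were left open. In their simulation the kink accelerated and then radiated continuously, and they identified its terminal speed with the maximal group velocity. They did not construct this traveling state, and they listed the amplitude and spectrum of its radiation as open problems. Self-acceleration had been seen earlier in non-Hamiltonian $\phi^4$ lattices that do possess static kinks [8].

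Steadily radiating kinks are known explicitly for driven chains with piecewise quadratic potentials [9]. Waves with oscillatory tails have also been constructed for perturbations of such potentials [10]. For smooth potentials, Iooss and Pelinovsky [11] reduced the traveling-wave problem near the sound speed to a fourth-order equation and studied its separatrix splitting numerically. Stokes constants for exceptional $\phi^4$ lattices were computed in [12]. A rigorous splitting formula for a fourth-order equation with a quadratic–cubic nonlinearity appears in [13].

Here we construct the auto-traveling kink for every generic $\phi^6$ lattice with small spacing. We find its speed up to an error $O(h)$, together with its radiation. The speed is selected by a balance between a self-force caused by the discretization and an exponentially small radiative drag. The main step is a sharp two-sided bound on this drag. We also close the gap left in [7] concerning static kinks. All results are analytical.

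Section II introduces the models, and Sec. III treats static kinks. Section IV constructs the auto-traveling kink, using three lemmas proved in the appendices. We conclude in Sec. V.

## II. Model

The equation $\phi_{tt}=\phi_{xx}-U'(\phi)$, with $U=\frac12\phi^2(1-\phi^2)^2$, has the vacua $0,\pm1$ and the kink $\Phi_K(x)=(1+e^{-2x})^{-1/2}$. As in [7], we discretize it by

$$\ddot\phi_n=\mathcal F_n(\phi):=\frac{\phi_{n+1}-2\phi_n+\phi_{n-1}}{h^2}+f(\phi_{n-1},\phi_n,\phi_{n+1}).\tag{1}$$

The function $f$ is smooth, independent of $h$, and symmetric in its outer arguments, with $f(\phi,\phi,\phi)=-U'(\phi)$. Subscripts on $f$ denote partial derivatives evaluated at $(\phi,\phi,\phi)$. On a smooth profile,

$$f=-U'(\phi)+h^2G[\phi]+O(h^4),\qquad G[\phi]=f_1\phi''+(f_{11}-f_{13})\phi'^2.\tag{2}$$

Define

$$M=\int_{-\infty}^{\infty}G[\Phi_K]\,\Phi_K'\,dx=\int_0^1U\,(f_{11}-f_{12}-3f_{13})\,d\phi.\tag{3}$$

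The second form follows from $\Phi_K'^2=2U$ and an integration by parts.

The example of [7] is

$$f=-\phi_n+4\Big(\frac{\phi_{n+1}+\phi_{n-1}}2\Big)^3-3\phi_n^5,\tag{4}$$

for which $M=-1/4$. Since $M$ is linear in $f$, the condition $M\ne0$ excludes only a hyperplane of discretizations.

## III. Absence of Static Kinks

### A. Small spacing

**Theorem 1.** *Let $M\neq0$ and $B\ge1$. For all sufficiently small $h$, Eq. (1) has no static solution with $-\frac12\le\phi_n\le B$ that tends to $0$ at one end and to $1$ at the other.*

The lower bound only keeps the solution out of the third well. Neither smoothness nor monotonicity is assumed.

*Proof.* We use the sliding method [14]. By reflection, assume that $\phi_n\to1$ as $n\to+\infty$. For small $h$, $\mathcal F_n$ is increasing in $\phi_{n\pm1}$ when all values lie in $[-1,B+1]$. Hence $U'\le0$ at a global maximum of a static solution, and $U'\ge0$ at a global minimum. This forces $0\le\phi_n\le1$.

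Put $g=\Phi_K''''/12+G[\Phi_K]$. By (3), $M-g$ is orthogonal to $\Phi_K'$. Thus $\psi''-U''(\Phi_K)\psi=M-g$ has a solution with bounded derivatives, and $\psi(-\infty)=-M$, $\psi(+\infty)=-M/4$. The function $\Psi=\Phi_K+h^2\psi$ satisfies

$$\mathcal F_n\big(\Psi(\cdot\,h-x_0)\big)=h^2M+O(h^4)\tag{5}$$

uniformly in $n$ and $x_0$.

Suppose $M<0$. Then $\inf\Psi>0$ and $\Psi(+\infty)>1$. So $\Psi(nh-x_0)>\phi_n$ for all $n$ when $x_0$ is very negative, while this fails for large $x_0$. The two sequences have different limits at each end, so their first contact occurs at a finite site. At that site $0=\mathcal F_n(\phi)\le\mathcal F_n(\Psi)<0$, a contradiction.

If $M>0$, then $\sup\Psi<1$ and $\Psi(-\infty)<0$. We slide from $x_0=+\infty$ with all inequalities reversed. ∎

### B. Arbitrary spacing

**Theorem 2.** *For the model (4) and any $h>0$, no static solution connects two different vacua.*

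*Proof.* By symmetry, assume that the right limit is $1$ and the left limit is $0$ or $-1$. Now $\mathcal F_n$ is increasing in $\phi_{n\pm1}$ everywhere, so $\phi_n\le1$ as before.

The sequence $\psi_n=\max(0,\sup_{j\le n}\phi_j)$ is nondecreasing from $0$ to $1$. We claim that $\mathcal F_n(\psi)\ge0$. This is clear if $\psi_n=0$. Otherwise $\psi_n=\phi_j$ for some $j\le n$, and $\psi_{n\pm1}\ge\phi_{j\pm1}$.

Multiply by $\ell_n=(\psi_{n+1}-\psi_{n-1})/2\ge0$ and sum over $n$. The second difference telescopes, as in the momentum identity of [4], and we obtain

$$\sum_n\ell_n(\psi_n+3\psi_n^5)\le\sum_n4\ell_n\Big(\frac{\psi_{n+1}+\psi_{n-1}}2\Big)^3.\tag{6}$$

The left side is a trapezoidal sum for $\int_0^1(\phi+3\phi^5)\,d\phi=1$. By convexity it is at least $1$. The right side is the mean of two midpoint sums for $\int_0^14\phi^3\,d\phi=1$. By strict convexity it is less than $1$, a contradiction. ∎

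## IV. Auto-Traveling Kinks

Let $\Phi(\xi)=\Phi_K(\xi)$ if $M<0$, and $\Phi(\xi)=\Phi_K(-\xi)$ if $M>0$. In both cases $\int G[\Phi]\Phi'\,d\xi=-|M|$. Write $\varphi_\pm=\Phi(\pm\infty)$ and $m_\pm=U''(\varphi_\pm)^{1/2}\in\{1,2\}$. Set $\Lambda=\ln(1/h)$.

**Theorem 3.** *Let $M\ne0$. For every sufficiently small $h$, Eq. (1) has a smooth solution $\phi_n(t)=\varphi(\gamma(nh-vt))$, where $\gamma=(1-v^2)^{-1/2}$, with the following properties.*

*(a) The profile satisfies $\sup|\varphi-\Phi|=O(\Lambda^{-2})$. It converges exponentially to $\varphi_+$ as $\xi\to+\infty$. As $\xi\to-\infty$, it converges exponentially to an exact periodic traveling wave $\varphi_-+a\cos(K\xi+\theta)+O(a^2)$.*

*(b) The speed is*

$$v=1-\frac{h}{4\sqrt3\,\pi}\big[\Lambda+4\ln\Lambda+O(1)\big].\tag{7}$$

*(c) The amplitude $a$ of the wake and its wavenumber per site, $K\gamma h$, satisfy*

$$a^2\sim\frac{4\sqrt3\,\pi^3|M|\,h}{\Lambda^3},\qquad(K\gamma h)^2\sim\frac{2\sqrt3}{\pi}\,h\Lambda.\tag{8}$$

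Both displayed terms of (7) are independent of $f$.

For comparison, phonons about a vacuum of mass $m$ obey $\omega(q)^2=m^2+4(h^{-2}+f_1)\sin^2(q/2)$. Their maximal group velocity is

$$v_g=\tfrac h2[\omega(\pi)-\omega(0)]=1-\tfrac12mh+O(h^2).$$

Thus $v<v_g$ for small $h$, and $(1-v)/(1-v_g)\to\infty$. This ratio grows only like $\Lambda/(2\sqrt3\pi m)$, so there is no conflict with the simulation at $h=0.1$ in [7].

The rest of this section proves Theorem 3.

### A. Traveling-wave equation

Put $\delta=\gamma h$, and parametrize the speed by $k=\sqrt{12}/(h\gamma^2)$. Then

$$1-v^2=hk/\sqrt{12},\qquad\delta^2=\sqrt{12}\,h/k.\tag{9}$$

We work in the interval

$$k_1:=\frac{4\Lambda}{5\pi}\le k\le\frac{6\Lambda}{5\pi}=:k_2.$$

Constants $C$ are independent of $h$ and $k$. We write $x\preceq y$ for $|x|\le Ck^Cy$, and $x\asymp y$ for $y/C\le x\le Cy$.

The profile equation is

$$N(\varphi):=\mathcal L\varphi+F(\varphi)=0.\tag{10}$$

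Here $\mathcal L=\gamma^2(\Delta_\delta-v^2\partial^2)$, where $\Delta_\delta$ is the second difference quotient with step $\delta$, and $F(\varphi)=f(\varphi(\xi-\delta),\varphi(\xi),\varphi(\xi+\delta))$. The symbol of $\mathcal L$ is

$$-q^2+k^{-2}q^4\,b(\delta q),\qquad b(p)=\frac{12\,[p^2-4\sin^2(p/2)]}{p^4}.$$

Since $b(0)=1$, Eq. (10) is a perturbation of the fourth-order equation of [11],

$$E(\varphi):=\mathcal L_0\varphi-U'(\varphi)=0,\qquad\mathcal L_0=\partial^2+k^{-2}\partial^4.\tag{11}$$

Let $X^j$ be the space of functions $w$ with $\cosh(\xi/4)\,w\in H^j$. Let $T$ be the Fourier multiplier with symbol $1/b(\delta q)$. The function $b$ is even, entire and positive on the real axis, and $p^2b(p)\to12$ at infinity in any horizontal strip. Hence $|1/b(p)-1|\le C|p|^2$ near the real axis. Plancherel's theorem on the lines $\operatorname{Im}q=\pm\frac14$ gives

$$\|(T-1)w\|_{X^0}\le C\delta^2\|w\|_{X^2},\qquad T\mathcal L=\mathcal L_0+(T-1)\partial^2.\tag{12}$$

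Moreover, $T$ is injective.

### B. Three ingredients

The first lemma measures how far (11) is from having a kink.

**Lemma 1** (Appendix A). *For large $k$, Eq. (11) has real solutions $u_-$ on $(-\infty,1]$ and $u_+$ on $[-1,\infty)$, continuous in $k$, such that $u_-(0)=u_+(0)$ and*

$$|\partial^l(u_\pm-\Phi)|\le C_l\,k^{-2}e^{-|\xi|/2}\quad(l\ge0).\tag{13}$$

*Their difference $d=u_--u_+$ satisfies*

$$\rho:=\big|\big(k^{-2}d''(0),\,k^{-3}d'''(0)\big)\big|\asymp k^{1/2}e^{-\pi k/2},\tag{14}$$

*and $d^{(l)}\preceq\rho$ on $[-1,1]$ for $l\le4$.*

Fix a smooth cutoff $\chi$ equal to $1$ for $\xi\le-1$ and to $0$ for $\xi\ge0$. Define

$$\Phi_*=\chi u_-+(1-\chi)u_+,\qquad V=U''(\Phi_*),\qquad A=\mathcal L_0-V.$$

The residual $E(\Phi_*)$ is supported in $[-1,0]$, and $\|E(\Phi_*)\|_{X^0}\preceq\rho$. For $k_1\le k\le k_2$ we have $h^{3/5}\le C\rho$ and $\rho\preceq h^{2/5}$.

Let $\kappa=k+O(1/k)$ be the positive root of $k^{-2}\kappa^4-\kappa^2=m_-^2$. For $z\in\mathbb C$, put $p_z^0=\operatorname{Re}(ze^{i\kappa\xi})$.

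**Lemma 2** (Appendix B). *(i) The map*

$$\mathcal A(w,z,\mu)=A(w+\chi p_z^0)-\mu\Phi'$$

*is an isomorphism from $\{w\in X^4:w(0)=0\}\times\mathbb C\times\mathbb R$ onto $X^0$. It depends continuously on $k$, and $\|\mathcal A^{-1}\|\preceq1$.*

*(ii) If $I$ is either half-line with endpoint $0$ and $W\in X^4(I)$, then*

$$|W''(0)|+k^{-1}|W'''(0)|\le C\big(|W(0)|+k\|AW\|_{X^0(I)}\big).\tag{15}$$

**Lemma 3** (Appendix C). *For $|z|\le h^{1/3}$ there is a periodic function $p_z=\operatorname{Re}(ze^{iK\xi})+O(|z|^2)$, continuous in $(z,k)$, with $N(\varphi_-+p_z)=0$. The first nine derivatives of the remainder are $\preceq|z|^2$, and $K-\kappa\preceq h+|z|$. In particular,*

$$\partial^l(p_z-p_z^0)\preceq h^{2/3}(1+|\xi|)\quad(l\le9).\tag{16}$$

### C. Construction with an auxiliary force

We first solve $N(\varphi)=\mu\Phi'$, where $\mu$ is an unknown force that will be removed later. We use a one-sided version of Beale's ansatz [15]:

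$$\varphi=\Phi_*+\chi p_z+w,\qquad w(0)=0,\qquad|z|\le h^{1/3},\qquad\|w\|_{X^4}+|\mu|\le h^{1/3}.\tag{17}$$

Define $\mathcal R$ by

$$T[N(\varphi)-\mu\Phi']=E(\Phi_*)+\mathcal A(w,z,\mu)+\mathcal R.$$

We claim that

$$\|\mathcal R\|_{X^0}\preceq h^{2/3},\qquad\operatorname{Lip}_{(w,\mu)}\mathcal R\preceq h^{1/3}.\tag{18}$$

There are three contributions.

1. By (12), (13) and Taylor's formula, $TN(\Phi_*)=E(\Phi_*)+O(\delta^2)$ and $T\Phi'=\Phi'+O(\delta^2)$ in $X^0$.

2. Since $N(\varphi_-+p_z)=0$,
$$N(\Phi_*+\chi p_z)-N(\Phi_*)=[\mathcal L,\chi]p_z+F(\Phi_*+\chi p_z)-F(\Phi_*)-\chi F(\varphi_-+p_z).$$
This vanishes for $\xi>\delta$. For $\xi<-1-\delta$ it equals the mixed difference $F(\Phi_*+p_z)-F(\Phi_*)-F(\varphi_-+p_z)+F(\varphi_-)$, which carries the factor $\Phi_*-\varphi_-=O(e^{\xi/2})$. Expand in $p_z$ and $\delta$, and use (16). The result is
$$[\mathcal L_0,\chi]p_z^0-(V-m_-^2)\chi p_z^0=A(\chi p_z^0).$$
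The error and its first two derivatives are $\preceq h^{2/3}(1+|\xi|)e^{-|\xi|/2}$. By (12), applying $T$ leaves an error $\preceq h^{2/3}$ in $X^0$.

3. The remaining terms are $\mathcal Lw+F(\varphi)-F(\varphi-w)$. A shift by $\delta$ differs from the identity by $O(\delta)$ as a map $X^3\to X^2$. Hence $DF(\varphi)+V$ has norm $\preceq\delta+h^{1/3}$ from $X^4$ to $X^2$. By (12), applying $T$ to these terms gives $Aw$ plus an error that vanishes at $w=0$ and has Lipschitz constant $\preceq h^{1/3}$.

This proves (18). The equation to be solved is now

$$(w,z,\mu)=-\mathcal A^{-1}[E(\Phi_*)+\mathcal R].\tag{19}$$

Its right side is $\preceq h^{2/5}$, so it respects the bounds in (17).

For fixed $(z,k)$, the $(w,\mu)$ components of (19) define a contraction. By dominated convergence this map is continuous in $(z,k)$ for each $(w,\mu)$. Its fixed point is therefore continuous in $(z,k)$.

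Let $\hat z(z,k)$ be the remaining component of the right side of (19), and let $\Pi$ be the nearest-point projection onto $[k_1,k_2]$. By Brouwer's theorem, the map

$$(z,k)\mapsto\big(\hat z,\ \Pi(k+\mu)\big)$$

has a fixed point. At that point $N(\varphi)=\mu\Phi'$, and one of the following holds:

$$\mu=0;\qquad k=k_1\text{ and }\mu<0;\qquad k=k_2\text{ and }\mu>0.\tag{20}$$

It remains to exclude the last two alternatives.

### D. Energy balance

Differentiation shows that $\varphi'\mathcal L\varphi=Q'$, where

$$\frac{Q}{\gamma^2}=\frac1{\delta^2}\int_{\xi-\delta}^{\xi}\varphi'(t)[\varphi(t+\delta)-\varphi(t)]\,dt-\frac{[\varphi(\xi)-\varphi(\xi-\delta)]^2}{2\delta^2}-\frac{v^2}2\varphi'^2.$$

For a smooth profile, Taylor's formula gives

$$Q=\tfrac12\varphi'^2+k^{-2}\big(\varphi'\varphi'''-\tfrac12\varphi''^2\big)+O\big(\delta\|\varphi'\|_{C^4}^2\big).$$

Since $K/k\to1$, the periodic wave has $Q=-\frac12k^2|z|^2[1+o(1)]$. Near $\xi=-k^2$, our profile differs from this wave by $O(e^{-k^2/4})$ in $C^3$, which is smaller than every power of $h$.

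Multiply $N(\varphi)=\mu\Phi'$ by $\varphi'$ and integrate over $(-k^2,\infty)$. The terms are as follows.

- The linear term gives $-Q(-k^2)$.
- The profile is bounded in $C^3$, so $F(\varphi)=-U'(\varphi)+\delta^2G[\varphi]+O(\delta^3)$. The term $-U'$ gives $U(\varphi(-k^2))=O(|z|^2)+o(\delta^2)$.
- We have $\varphi-\Phi\to0$ in $C^2$ and $\varphi'-\Phi'\to0$ in $L^1(-k^2,\infty)$. Hence $\int\varphi'G[\varphi]\to-|M|$ and $\int\varphi'\Phi'\to\int\Phi'^2=\frac14$.

Therefore

$$\big[\tfrac14+o(1)\big]\mu=\tfrac12k^2|z|^2[1+o(1)]-\delta^2|M|\,[1+o(1)].\tag{21}$$

The two terms on the right are the radiative drag and the self-force. In particular, $\mu\preceq h^{2/3}$.

### E. Amplitude of the wake

By (18), (19) and the bound on $\mu$,

$$\|A(w+\chi p_z^0)+E(\Phi_*)\|_{X^0}\preceq h^{2/3}.\tag{22}$$

On $\xi\ge0$, both $\chi$ and $E(\Phi_*)$ vanish. So (15) gives $w''(0),w'''(0)\preceq h^{2/3}$.

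On $\xi\le0$ we have $\Phi_*+(1-\chi)d=u_-$, and hence $\|E(\Phi_*)+A((1-\chi)d)\|_{X^0}\preceq\rho^2\preceq h^{4/5}$ on that half-line. Consider there the decaying function

$$W=w-(1-\chi)(d+p_z^0).$$

By (22), $AW$ equals $(V-m_-^2)p_z^0$ up to an error $\preceq h^{2/3}$. Also $|W(0)|\le|z|$. Thus (15) gives

$$k^{-2}|W''(0)|+k^{-3}|W'''(0)|\le C|z|/k+Ck^Ch^{2/3}.$$

Near the origin $\chi$ vanishes to infinite order. It follows that the vectors $(k^{-2}\partial^2,k^{-3}\partial^3)\,d$ and $-(k^{-2}\partial^2,k^{-3}\partial^3)\,p_z^0$ agree at $\xi=0$ up to the same error. Their lengths are $\rho$ and $|z|[1+o(1)]$. Since $h^{3/5}\le C\rho$, we conclude that

$$|z|=\rho\,[1+o(1)]\asymp k^{1/2}e^{-\pi k/2}.\tag{23}$$

### F. Selection of the speed

By (9) and (23), the drag in (21) is $\asymp k^3e^{-\pi k}$ and the self-force is $\asymp h/k$. At $k=k_1$ we have $e^{-\pi k}=h^{4/5}$, so $\mu>0$. At $k=k_2$ we have $e^{-\pi k}=h^{6/5}$, so $\mu<0$. Hence only the first alternative in (20) is possible, and $\varphi$ solves (10). It is smooth because (10) expresses $\varphi''$ through $\varphi$ and its shifts. Part (a) follows from (13) and (17).

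With $\mu=0$, Eq. (21) gives $k^4e^{-\pi k}\asymp h$, that is,

$$\pi k=\Lambda+4\ln\Lambda+O(1).$$

By (9), $1-v=hk/(4\sqrt3)+O(h^2k^2)$, which proves (7). Finally, (21) gives $a^2=|z|^2\sim2|M|\delta^2/k^2$, and Lemma 3 gives $K\gamma h\sim k\delta$. Substituting (9) and $k\sim\Lambda/\pi$ proves (8). ∎

Sections IV D–F apply to every solution of (10) of the form (17) with $k_1\le k\le k_2$. All such kinks therefore obey (7) and (8).

## V. Conclusion

A single number $M$ controls the generic $\phi^6$ lattice near the continuum limit. When $M\neq0$, static kinks are absent and an exact auto-traveling kink exists. The sign of $M$ decides which vacuum advances, and its size fixes the amplitude of the wake. The speed is given by the universal law (7). Its distance from the sound speed exceeds that of the fastest phonons by a logarithmically diverging factor.

We have not proved that this wave is stable, or that a kink released from rest converges to it. Both questions remain open. It would also be of interest to find the constant in (7), which involves a Stokes constant, and to continue the wave to spacings of order one.

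## Appendix A: Proof of Lemma 1

Equation (11) is invariant under reflection, so we may take $\Phi=\Phi_K$. The use of exponential series and analytic continuation to exclude connecting orbits goes back to [16,17]. Here we need a quantitative version for an asymmetric kink.

### 1. Series with positive coefficients

Let $c(t)=\sum_{j\ge1}c_jt^j$, and let $\lambda=m+O(k^{-2})$ solve $\lambda^2+k^{-2}\lambda^4=m^2$. We seek two solutions of (11):

- $u=-i\,c(ie^{\lambda\xi})$, with $m=1$, $c_1=1$ and $P(c)=4c^3+3c^5$;
- $s=1+c(-e^{-\lambda\xi})$, with $m=2$, $c_1=\frac12$ and $P(c)=18c^2+26c^3+15c^4+3c^5$.

In both cases (11) becomes

$$(j^2-1)(m^2+k^{-2}\lambda^4j^2)\,c_j=[P(c)]_j\quad(j\ge2),\tag{A1}$$

where $[\,\cdot\,]_j$ is the coefficient of $t^j$. For $u$, only odd $j$ occur, and we consider only those. Both functions are real for real $\xi$.

For $k=\infty$, both series represent $\Phi_K$. They are then $\bar c=t(1-t^2)^{-1/2}$ and $\bar c=(1-t)^{-1/2}-1$, respectively, so $\bar c_j\asymp j^{-1/2}$. We claim that $c_j>0$ and

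$$\bar c_j\Big(1-\frac{C_0j^2}{k^2}\Big)\le c_j\le\frac{\bar c_j}{1+j^2/(2k^2)}\quad(j\ge2).\tag{A2}$$

Positivity and the upper bound follow by induction, because $P$ has positive coefficients.

For the lower bound, let $\vartheta=t\,d/dt$. The coefficients $[P''(\bar c)(\vartheta\bar c)^2]_j$ are positive for $j\ge2$. The term $\bar c^{\,3}(\vartheta\bar c)^2$ shows that they are at least of order $j^{7/2}$. They therefore exceed $\varepsilon j^4\bar c_j$ for some $\varepsilon>0$.

Suppose that $\bar c_i-c_i\le C_0k^{-2}i^2\bar c_i$ for $i<j$. Subtracting the two recurrences and using $\lambda\le2$ gives

$$m^2(j^2-1)(\bar c_j-c_j)\le C_0k^{-2}[P'(\bar c)\,\vartheta^2\bar c]_j+16k^{-2}j^4\bar c_j.$$

Now $P'(\bar c)\vartheta^2\bar c=\vartheta^2P(\bar c)-P''(\bar c)(\vartheta\bar c)^2$, so the bracket is at most $[m^2j^2(j^2-1)-\varepsilon j^4]\bar c_j$. The induction closes with $C_0=16/\varepsilon$.

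By (A2), $c(1)\asymp k^{1/2}$. Summing (A1) gives $\sum j^4c_j\le Ck^2P(c(1))\le Ck^{9/2}$. By Hölder's inequality,

$$|u^{(l)}|,\ |s^{(l)}|\le Ck^{l+1/2}\quad(l\le3)\tag{A3}$$

in $\operatorname{Re}\xi\le0$ and $\operatorname{Re}\xi\ge0$, respectively.

In the variables $k\xi$ and $k^{-1/2}\varphi$, Eq. (11) has bounded coefficients and (A3) gives bounded Cauchy data. Local existence therefore extends both solutions holomorphically, with (A3), a distance $1/(Ck)$ beyond the imaginary axis.

### 2. Comparison with the continuum kink

Let $W=u-\Phi_K$; the argument for $s$ is the mirror image. Take $\operatorname{Re}\xi=-r$ and $|\operatorname{Im}\xi|\le2$. Summing the series with (A2) gives

$$|W^{(l)}|\le C_lk^{-2}r^{-5/2-l}\quad(0<r\le2),\qquad|W^{(l)}|\le C_lk^{-2}e^{-r/2}\quad(r\ge1).\tag{A4}$$

Now let $r=\pi/2-|y|\ge R/k$, where $R$ is a large constant. We continue $u$ along the horizontal segment from $\xi_0=iy-r$ to $iy+r$. On this segment $|\Phi_K^{(l)}|\le C_lr^{-1/2-l}$, and

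$$k^{-2}W''''+W''=g:=U'(\Phi_K+W)-U'(\Phi_K)-k^{-2}\Phi_K''''.$$

Variation of constants and an integration by parts yield

$$W''=g+(W''-g)(\xi_0)\cos k(\xi-\xi_0)+\frac{W'''(\xi_0)}k\sin k(\xi-\xi_0)-\int_{\xi_0}^{\xi}\cos k(\xi-t)\,g'(t)\,dt.$$

The trigonometric arguments are real. As long as $|W|\le r^{-1/2}$,

$$|g|+r|g'|\le Cr^{-2}\big(|W|+r|W'|+k^{-2}r^{-5/2}\big).$$

The segment has length $2r$, so Gronwall's inequality and (A4) give $|W|+r|W'|\le Ck^{-2}r^{-5/2}$, with $C$ independent of $R$. For large $R$ this is smaller than $r^{-1/2}$, and the solution continues along the whole segment. Cauchy's estimates near the real axis, together with (A4), give (13) for $u$ and $s$.

Since $\Phi_K'(0)>0$, there is a unique small real $\xi_1=O(k^{-2})$ with $s(\xi_1)=u(0)$. Set $u_-=u$ and $u_+=s(\cdot+\xi_1)$. By (A3), this shift changes $s$ on the imaginary axis by $O(k^{-1/2})$.

The difference $d$ satisfies $\mathcal L_0d=\Omega d$, where $\Omega=\int_0^1U''(u_++td)\,dt$. The bounds above imply

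$$|\Omega(iy)|\le C\big(\big|\tfrac\pi2-|y|\big|+k^{-1}\big)^{-2}\quad\big(|y|\le\tfrac\pi2+k^{-1}\big).\tag{A5}$$

The first integral $k^{-2}(\varphi'\varphi'''-\frac12\varphi''^2)+\frac12\varphi'^2-U(\varphi)$ vanishes on both $u_\pm$. Subtracting its two values at $\xi=0$ gives

$$|d'(0)|\le Ck^{-2}\big(|d''(0)|+|d'''(0)|\big).\tag{A6}$$

Hence the vector $Z=(d,k^{-1}d',k^{-2}d'',k^{-3}d''')$ has $|Z(0)|\asymp\rho$. It obeys

$$Z'=kJZ+O(k^{-1}|\Omega||Z|),$$

where $J$ is the companion matrix of $\nu^4+\nu^2$. For real $\tau$, we have $\|e^{\tau J}\|\le C(1+|\tau|)$ and $\|e^{i\tau J}\|\le Ce^{|\tau|}$. The first bound and Gronwall's inequality give $|Z|\le Ck\rho$ on $[-1,1]$. With $\mathcal L_0d=\Omega d$, this proves the last assertion of the lemma.

### 3. Lower bound

The series show that $u=ic(1)$ at the point $\xi_*=i\pi/(2\lambda)$, with $\lambda$ taken for $m=1$. They also show that $s$ is real at $i\pi/\lambda$, with $\lambda$ taken for $m=2$. Both points equal $i\pi/2+O(k^{-2})$. By (A3), $\operatorname{Im}u_+(\xi_*)=O(k^{-1/2})$, and therefore

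$$|d(\xi_*)|\ge k^{1/2}/C.$$

On the other hand, (A5) bounds the integral of $k^{-1}|\Omega|$ from $0$ to $\xi_*$ by a constant. Gronwall's inequality along the imaginary axis then gives $|Z(\xi_*)|\le Ce^{\pi k/2}\rho$. Thus $\rho\ge k^{1/2}e^{-\pi k/2}/C$.

### 4. Upper bound

On $|y|\le y_1:=\pi/2-R/k$, put $x(y)=d(iy)$ and $\zeta(y)=d''(iy)$. Then

$$x''=-\zeta,\qquad\zeta-k^{-2}\zeta''=\Omega x.$$

We use the norm $\|\cdot\|_*=\max|\cdot|/\cosh ky$.

Since $x(0)=0$, two integrations give $\|x\|_*\le k^{-1}|d'(0)|+k^{-2}\|\zeta\|_*$. The second equation on $|y|\le1/k$ gives $|\zeta'(0)|\le Ck(\|\zeta\|_*+\|x\|_*)$. Combining these with (A6), we find

$$\|x\|_*+\rho\le Ck^{-2}\|\zeta\|_*.\tag{A7}$$

The Dirichlet Green function of $1-k^{-2}\partial_y^2$ lies between $0$ and $\frac k2e^{-k|y-y'|}$, and $e^{-k|y-y'|}\cosh ky'\le\cosh ky$. The boundary values of $\zeta$ are $O(k^{5/2})$ by (A3). Therefore

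$$\|\zeta\|_*\le\frac k2\,\|x\|_*\int_{-y_1}^{y_1}|\Omega|\,dy+\frac{Ck^{5/2}}{\cosh ky_1}.$$

By (A5) and (A7), the first term is at most $(C/R)\|\zeta\|_*$. Fixing $R$ large gives $\|\zeta\|_*\le Ck^{5/2}e^{-\pi k/2}$. Then (A7) gives $\rho\le Ck^{1/2}e^{-\pi k/2}$. ∎

## Appendix B: Proof of Lemma 2

Let $Y^j$ be the space of functions $W$ with $e^{\xi/4}W\in H^j$, either on $\mathbb R$ or on $[0,\infty)$. On these spaces $1+k^{-2}\partial^2$ has the inverse

$$Sg(\xi)=k\int_\xi^\infty\sin k(t-\xi)\,g(t)\,dt.$$

It satisfies $\|Sg\|_{Y^0}\le4k\|g\|_{Y^0}$, and $Sg=g-k^{-2}Sg''$ for $g\in Y^2$. Hence $AW-\mu\Phi'=g$ is equivalent to

$$W''-VW+k^{-2}S(VW)''-\mu S\Phi'=Sg.\tag{B1}$$

As a map $Y^2\times\mathbb R\to Y^0$, the left side differs by $O(1/k)$ from $W''-U''(\Phi)W-\mu\Phi'$.

Since $\frac14<m_\pm$, the operator $\partial^2-U''(\Phi)$ is Fredholm of index zero on the line. Its kernel and cokernel are spanned by $\Phi'$. On the half-line it is invertible with a prescribed value $W(0)$, because the decaying solution $\Phi'$ does not vanish at $0$.

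*Part (ii).* By reflection, take $I=[0,\infty)$. With $\mu=0$, Eq. (B1) gives $\|W\|_{Y^2}\le C(|W(0)|+k\|g\|_{Y^0})$. Now evaluate (B1) and its derivative at $0$, using

$$|Sg(0)|+k^{-1}|(Sg)'(0)|\le Ck\|g\|_{Y^0}.$$

This proves (15).

*Part (i).* Let $g\in X^0$. By a Neumann series, (B1) has a unique solution on the line with $W(0)=0$. The equation then gives $\|W\|_{Y^4}+|\mu|\preceq\|g\|_{X^0}$.

Since $V-m_-^2=O(e^{\xi/2})$ on the left, the right side of

$$(\mathcal L_0-m_-^2)W=g+\mu\Phi'+(V-m_-^2)W$$

lies in $X^0$. The symbol $k^{-2}q^4-q^2-m_-^2$ has only the simple zeros $\pm\kappa$ in $|\operatorname{Im}q|\le\frac14$. On the boundary of this strip its modulus is at least $k^{-4}(1+|q|)^4/C$.

Move the Fourier inversion contour from one boundary line to the other. The residues give $W=p_z^0+\widetilde W$, with $|z|+\|e^{-\xi/4}\widetilde W\|_{H^4}\preceq\|g\|_{X^0}$. Then $w=W-\chi p_z^0$ is the required element of $X^4$.

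Injectivity follows from uniqueness in $Y^4$. Continuity in $k$ follows from $A(\chi p_z^0)=[\mathcal L_0,\chi]p_z^0-(V-m_-^2)\chi p_z^0$. ∎

## Appendix C: Proof of Lemma 3

We use the reduction for bifurcation from a simple eigenvalue [18], keeping track of the dependence on $k$. The linearization of $N$ at $\varphi_-$ has the symbol

$$D(q)=k^{-2}q^4b(\delta q)-q^2-m_-^2-2f_1(1-\cos\delta q).$$

It has a root $K_0=\kappa+O(\delta^2k^3)$, and $D'(K)\sim2k$ for $|K-K_0|\le1$.

The function $p^2b(p)$ increases on $[0,2\pi]$ and is bounded below by a positive constant for $p\ge 2\pi$. Hence $j^2b(j\delta K)\ge4-o(1)$ for $|j|\ge2$. Together with $D(0)=-m_-^2$, this gives

$$|D(jK)|\ge(1+j^2)/C,\qquad|\partial_KD(jK)|\le C|D(jK)|\qquad(j\ne\pm1).$$

Write $p_z=a[\cos\sigma+\tilde p(\sigma)]$, where $a=|z|$ and $\sigma=K\xi+\arg z$. We take $\tilde p$ to be even and $2\pi$-periodic, with no first harmonic. The symmetry of $f$ makes the nonlinear part of $N(\varphi_-+p_z)$ even in $\sigma$. Let $aN_j$ denote its cosine coefficients. The equations are

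$$\tilde p_j=-N_j/D(jK)\quad(j\ne1),\qquad D(K)=-N_1.$$

Their right sides are $O(a)$, with Lipschitz constants $O(a)$ in $(\tilde p,K)\in H^{10}\times\mathbb R$. Differentiating the shifts with respect to $K$ loses one derivative, which $1/D(jK)$ recovers. The contraction principle gives a solution, continuous in the parameters, with $\|\tilde p\|_{H^{10}}+|K-K_0|\le Ca$. ∎
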